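\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\sect}[1]{\setcounter{equation}{0}\section{#1}}
\renewcommand{\thesection}{\arabic{section}}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\head}[1]{\medskip\noindent\underline{#1}\par\nobreak}
\newcommand{\dd}{{\rm d}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title{Does the Past Light Cone Determine the Local Inertial Frame?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In linearly perturbed Friedmann universes gyroscopes follow a weighted mean of the angular velocities of matter, in which remote matter counts for little. We derive the counterpart of this result in full General Relativity, with no background, symmetry or slow rotation.

The rotation and acceleration of the local inertial frame are given by a weighted mean of observed proper motions, plus an explicit term fixed by the shape of the past light cone. Once a beam has reconverged from area distance $D_{\max}$ to $D$, the weight left for everything further away is at most $(D/D_{\max})^3$ times an explicit shear factor. This weight vanishes at an isotropic big bang, but need not vanish at a Kasner-like one.
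\end{abstract}

\maketitle

\sect{Introduction}

Bi\v c\'ak, Lynden-Bell and Katz \cite{BLK} (hereafter BLK) compared two ways of finding the rotation of inertial frames in a slightly perturbed Friedmann--Robertson--Walker (FRW) universe. With angular momenta prescribed, as in \cite{LKB}, there is no cut-off at large distances. With angular velocities prescribed there is the exponential cut-off discovered by Schmid \cite{S02}, which BLK extended to curved universes. For flat space sections the inertial frame at the origin rotates at the rate
\begin{equation}
\bar\omega(0)=\frac13\int_0^\infty x(1+x)e^{-x}\,\bar\Omega\,\dd x .
\label{old}
\end{equation}
Here $\bar\Omega$ is the angular velocity of the sphere of proper radius $ar$, $x^2=2\kappa(\rho+p)a^2r^2$, and $\kappa=8\pi$.

Equation (\ref{old}) holds only to first order about a highly symmetric model. It also refers to one cosmic time, and so to motions that nobody at the origin can see. In the Einstein--de Sitter universe the particle horizon is at $x=\sqrt{24}$, and about a tenth of the weight lies outside it. Because unseen objects contribute, BLK doubted that the local inertial frame could be related exactly to proper motions on the past light cone.

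The linear theory has since been taken further. General perturbations of all FRW models were treated at fixed time in \cite{BKL07,S09}. The work closest to ours is Schmid's paper \cite{S14}, which obtains complete dragging by matter on the past light cone for linear perturbations of the spatially flat models. At second order about Minkowski space, rotating gravitational waves are known to drag inertial frames \cite{BKLL,Barker}; see \cite{BL} for a review. A different, integral formulation of Mach's principle was studied by Raine \cite{Raine}, and the idea that Machian universes are those with isotropic singularities is due to Tod \cite{Tod}. We know of no earlier non-perturbative form of the weighted mean (\ref{old}) or of its cut-off.

Here we obtain both. We use the observational coordinates of Ellis {\it et al.} \cite{Ellis} and the null constraint equations, which are well known \cite{Sachs,Ellis,Win}. The choice of angular velocity as the source is Schmid's. With that choice the {\it exact} constraint is a linear ordinary differential equation along each ray. Its screening coefficient is the same quantity that focuses the ray in Raychaudhuri's equation. The reconvergence of our past light cone \cite{HE} can therefore be turned into a bound on the influence of what lies further out.

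We assume only a smooth solution of Einstein's equations, with any cosmological constant, that obeys the null energy condition. The observer may accelerate and may use rotating axes. The results are as follows.

{\it Section 2} sets up the equations along the ray seen in direction $\vec n$, with affine distance $s$, area distance $D$ and shear eigenvalues $\pm\varsigma$. The proper motion of matter is $\Omega$, and that of zero-angular-momentum frames is $\omega$. Both are two-component vectors on the sky. At the observer
\begin{equation}
\omega(0)=\vec\omega_0\times\vec n+\vec\alpha_\perp ,
\label{vertex}
\end{equation}
where $\vec\omega_0$ is the angular velocity of gyroscope axes relative to the observer's axes, and $\vec\alpha_\perp$ is the part of the observer's proper acceleration normal to $\vec n$.

{\it Section 3} solves the problem with given angular momentum. As in linear theory, nothing is cut off.

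{\it Section 4} contains the main result. {\it If the ray has no conjugate point for $0<s\le S$, then}
\begin{gather}
\omega(0)=\int_0^S W\Omega\,\dd s+\Delta+E\,\omega(S),
\label{main}\\
\int_0^S W\dd s+E=\one .
\label{norm}
\end{gather}
{\it The $2\times2$ matrices $W$, $E$ and the vector $\Delta$ depend only on the intrinsic metric of the cone near that segment of the ray.} They are given in (\ref{defs}). Everything further away enters through $\omega(S)$, with weight $E$. Define
\begin{gather}
\Sigma(s)=\int_0^s\varsigma\,\dd s,\qquad V(s)=\int_0^sD^2\dd s,
\nonumber\\
\epsilon=\int_0^S\Big(3\varsigma^2-\frac{\kappa}{2}T_{ss}\Big)_+\frac{V}{D^2}\,\dd s,
\label{eps}
\end{gather}
where $+$ denotes the positive part, and $T_{ss}=(\rho+p)(1+z)^2$ for a perfect fluid. Thus $\epsilon=0$ whenever $\kappa T_{ss}\ge6\varsigma^2$ along the ray. {\it If $\epsilon<1$, then, with all quantities taken at $S$,}
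\begin{equation}
\|E\|\le\frac{e^{4\Sigma}}{1-\epsilon}\,\frac{D^3}{3V}
\le\frac{e^{4\Sigma}}{1-\epsilon}\left(\frac{D}{D_{\max}}\right)^{3},
\label{cube}
\end{equation}
{\it where $D_{\max}$ is the largest value of $D$ on $[0,S]$. For any $\epsilon$ one has $\int_0^S\|W\|\dd s\le e^{8\Sigma}$. On a shear-free ray $W$ is a non-negative scalar.}

The bound (\ref{cube}) replaces the exponential in (\ref{old}). It involves no equation of state, and the power 3 cannot be raised. For the round concordance values $D\simeq13$~Mpc at last scattering and $D_{\max}\simeq1.7$~Gpc, the cube is below $5\times10^{-7}$.

{\it Section 5} follows the ray to its end $s_*$. {\it Suppose that there is no earlier conjugate point and that}

(i) {\it $D\to0$ as $s\to s_*$, and $T_{ss}>0$ somewhere on the ray;}

(ii) {\it $\Sigma(s_*)$ is finite, and $\kappa T_{ss}\ge6\varsigma^2$ near $s_*$.}

\noindent{\it Then $E=O(D^3)$, so the matter on the ray has total weight $\one$. If also}

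(iii) {\it $D^3\omega\to0$,}

\noindent{\it then no boundary value remains:}
\begin{equation}
\vec\omega_0\times\vec n+\vec\alpha_\perp
=\lim_{S\to s_*}\Big[\int_0^SW\Omega\,\dd s+\Delta\Big].
\label{closed}
\end{equation}
{\it All three conditions hold on every ray that reaches an isotropic singularity with no conjugate point up to and including its end.} An exact dust solution shows that (ii) cannot be omitted.

The left side of (\ref{closed}) is a conformal Killing field of the sky, and such a field is fixed by its values at three points. Three good lines of sight therefore determine $\vec\omega_0$ and $\vec\alpha$, whatever caustics the cone has elsewhere.

{\it Section 6} averages over the sky. The contribution of $\Delta$ to $\vec\omega_0$ is bilinear in the anisotropies of the cone, which is why linear theory misses it. We show that it does not vanish in general. In the linear limit we recover the light-cone result of \cite{S14} and extend it to closed and open universes.

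These results have two limits. We do not continue (\ref{main}) through a conjugate point. Also, (\ref{main}) comes from a constraint, so it is a relation among quantities on the cone and says nothing about which is the cause of which.

\sect{The equations on the light cone}

We use $G=c=1$ and signature $(-+++)$. The observer has proper time $\tau$, velocity $u$, acceleration $\vec\alpha$ and orthonormal axes $e_i$. Since gyroscopes turn at $\vec\omega_0$ relative to these axes,
\begin{equation}
\nabla_ue_i=(\vec\alpha\cdot e_i)\,u-\vec\omega_0\times e_i .
\label{triad}
\end{equation}
Let $x^A$ be coordinates on the unit sphere of directions $\vec n=n^ie_i$, with round metric $\gamma_{AB}$. Give the coordinates $(\tau,s,x^A)$ to the point at affine distance $s$ on the null geodesic that leaves the observer at time $\tau$ with tangent $k=-u+\vec n$. These are local coordinates wherever there is no conjugate point. We pull the metric back to them, so crossings of distinct rays do not matter.

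The vectors $\partial_\tau$ and $\partial_A$ are Jacobi fields of a family of null geodesics. Their products with $k=\partial_s$ are therefore constant along each ray, and equal to 1 and 0 respectively. Hence
\begin{align}
g={}&-\Phi\,\dd\tau^2+2\,\dd\tau\,\dd s
\nonumber\\
&+q_{AB}(\dd x^A-\omega^A\dd\tau)(\dd x^B-\omega^B\dd\tau).
\label{metric}
\end{align}
The non-zero components of the inverse are $g^{\tau s}=1$, $g^{ss}=\Phi$, $g^{sA}=\omega^A$ and $g^{AB}=q^{AB}$. In particular $k=\nabla\tau$. A particle whose momentum has $p_A=0$ moves across the sky at the rate $\dd x^A/\dd\tau=\omega^A$.

The area distance is defined by $\sqrt{\det q}=D^2\sqrt{\det\gamma}$. With a prime for $\partial_s$, the expansion and shear are given by
\begin{equation}
\tfrac12q'_{AB}=\tfrac12\theta\,q_{AB}+\sigma_{AB},\qquad\theta=2D'/D .
\end{equation}
The eigenvalues of $\sigma^A{}_B$ are $\pm\varsigma$, with $\varsigma\ge0$.

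\head{The vertex}

In a frame parallel along the ray, the Jacobi equation and (\ref{triad}) give
\begin{align*}
\partial_A&=s\,\partial_A\vec n+O(s^3),\\
\partial_\tau&=u+s\left[(\vec\alpha\cdot\vec n)u-\vec\alpha-\vec\omega_0\times\vec n\right]+O(s^2).
\end{align*}
Thus $q_{AB}=s^2\gamma_{AB}+O(s^4)$ and
\[
q_{AB}\omega^B=-g_{\tau A}=s^2(\vec\omega_0\times\vec n+\vec\alpha)\cdot\partial_A\vec n+O(s^3).
\]
All these expansions are smooth in $(s,x^A)$. So $\omega$ is smooth up to $s=0$ and obeys (\ref{vertex}). The term $\vec\alpha_\perp$ is the familiar drift of aberration; compare \cite{KK}.

\head{The constraints}

The tensor $\Theta_{\mu\nu}=\nabla_\mu k_\nu=\frac12\partial_sg_{\mu\nu}$ is symmetric. From (\ref{metric}),
\begin{gather*}
\Theta^\tau{}_\mu=\Theta^\mu{}_s=0,\qquad
\Theta^s{}_A=-\tfrac12q_{AB}\,\omega'^B,\\
\Theta^B{}_A=\tfrac12\theta\,\delta^B_A+\sigma^B{}_A .
\end{gather*}
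The Ricci identity $R_{s\mu}=\nabla_\nu\Theta^\nu{}_\mu-\partial_\mu\theta$ becomes
\[
R_{s\mu}=\frac{\partial_\nu(\sqrt{\det q}\;\Theta^\nu{}_\mu)}{\sqrt{\det q}}
-\tfrac12\Theta^{BC}\partial_\mu q_{BC}-\partial_\mu\theta .
\]
Only angular indices occur in the middle term, because $\Theta^{\tau\nu}=0$ and $g_{ss}=g_{sA}=0$. Taking $\mu=s$ and $\mu=A$, and writing $\nabla_A$ for the connection of $q$, we get
\begin{align}
R_{ss}&=-2D''/D-2\varsigma^2,
\nonumber\\
R_{sA}&=-\frac{(D^2q_{AB}\,\omega'^B)'}{2D^2}+\nabla_B\sigma^B{}_A-\tfrac12\partial_A\theta .
\label{ricci}
\end{align}
Einstein's equations set these equal to $\kappa T_{ss}$ and $\kappa T_{sA}$, whatever the cosmological constant.

Define
\begin{equation}
\lambda^2=2\kappa T_{ss}=2\kappa T^{\tau\tau}\ge0,\qquad
\Omega^A=T^{\tau A}/T^{\tau\tau}.
\end{equation}
For a perfect fluid with velocity $v^\mu$ we have $v^\tau=1+z$ and $\Omega^A=v^A/v^\tau=\dd x^A/\dd\tau$. This is exactly the proper motion that the observer records. For several fluids it is their mean, weighted by $(\rho+p)(1+z)^2$. Lowering an index gives
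\begin{equation}
2\kappa T_{sA}=\lambda^2q_{AB}(\Omega^B-\omega^B).
\label{TsA}
\end{equation}
Where $T_{ss}=0$, the vector $k$ minimizes $T(k,k)$ among null vectors, so $T_{sA}=0$ too. There (\ref{TsA}) holds with any $\Omega$.

From now on we use matrix notation in a $\gamma$-orthonormal basis at $\vec n$, with Euclidean and operator norms. Put
\begin{equation}
P=D^2q,\qquad N_A=D^2(\partial_A\theta-2\nabla_B\sigma^B{}_A).
\label{PN}
\end{equation}
The two constraints are then
\begin{gather}
D''=-(\tfrac14\lambda^2+\varsigma^2)D,
\label{ray}\\
-(P\omega')'+\lambda^2P\omega=\lambda^2P\Omega+N.
\label{basic}
\end{gather}
No approximation has been made. By (\ref{ray}), $\lambda$ is fixed by $q$, as are $P$ and $N$. Also $D$ is concave and $D'\le1$. Near the vertex $P=s^4[\one+O(s^2)]$, while $\partial_A\theta$, $\sigma^A{}_B$ and $T_{sA}$ are $O(s)$. The right side of (\ref{basic}) is therefore $O(s^3)$.

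\sect{Solution for $\omega$ with given angular momentum}

Let
\begin{equation}
j(s)=\frac16\int_0^s\left(2\kappa D^2T_{sA}+N_A\right)\dd s .
\end{equation}
For slowly rotating spheres in an FRW universe, $j=\vec J\times\vec n$, where $\vec J$ is the enclosed angular momentum (Section 6). Equations (\ref{TsA}) and (\ref{basic}) give $P\omega'=-6j$, so that
\begin{equation}
\omega(0)=6\int_0^SP^{-1}j\,\dd s+\omega(S).
\label{givenJ}
\end{equation}
For $P=s^4\one$ and $S=\infty$ the integral is the expression $2\int s^{-3}\dd j$ of \cite{LKB}. The boundary value in (\ref{givenJ}) has weight $\one$, however much matter the ray has crossed. The absence of a cut-off found by BLK thus persists in the full theory.

\sect{Solution for $\omega$ with given proper motions}

\head{The weights}

Let $F$ be the matrix solution of $(PF')'=\lambda^2PF$ that is regular at the vertex:
\begin{equation}
F(s)=\one+\int_0^s\dd s_1\,P^{-1}(s_1)\int_0^{s_1}\lambda^2PF\,\dd s_2 .
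\label{volterra}
\end{equation}
After the integrations are interchanged this is a Volterra equation with a bounded kernel on $[0,S]$. It has a unique solution, and $F'=O(s)$. Differentiation shows that
\begin{equation}
F^TPF'=\int_0^s\left(F'^TPF'+\lambda^2F^TPF\right)\dd s ,
\label{pos}
\end{equation}
so $F^TPF'$ is symmetric and non-negative.

The matrix $F$ is invertible. Indeed, if $F(s_1)v=0$, then (\ref{pos}) forces $F'v=0$ on $[0,s_1]$, and so $v=F(0)v=0$.

Write $\omega=Fc$. By the symmetry of (\ref{pos}),
\[
F^TP\omega'-(PF')^T\omega=F^TPF\,c' .
\]
The left side vanishes at $s=0$. By (\ref{basic}) its derivative is $-F^T(\lambda^2P\Omega+N)$. Hence
\[
c'=-(F^TPF)^{-1}\int_0^sF^T(\lambda^2P\Omega+N)\,\dd s .
\]
Integrate from $0$ to $S$ and interchange the integrations, which is allowed because the source is $O(s^3)$. Since $c(0)=\omega(0)$, we obtain (\ref{main}) with
\begin{gather}
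K(s)=\Big[\int_s^S(F^TPF)^{-1}\dd s_1\Big]F^T(s),
\nonumber\\
W=\lambda^2KP,\quad\Delta=\int_0^SKN\,\dd s,\quad E=F(S)^{-1}.
\label{defs}
\end{gather}
The same calculation applies to any constant $\omega=\Omega$ with $N$ replaced by zero, and then gives (\ref{norm}).

Spinning the observer's axes adds one and the same $s$-independent field to $\omega$ and $\Omega$. Equation (\ref{norm}) is what makes (\ref{main}) hold in all such axes.

A change $\delta\omega(S)$ at fixed $\Omega$ and $q$ changes $j$ by $-\frac16PF'E\,\delta\omega(S)$. This is the exact form of the compensating angular momentum by which BLK reconciled the two problems.

\head{Comparison with a scalar equation}

Let $f$ solve
\begin{equation}
(D^4f')'=\lambda^2D^4f,\qquad f(0)=1,
\label{f}
\end{equation}
with the actual $D$ and $\lambda$ of the ray. Thus $f=1+{\cal L}f$, where
\[
{\cal L}h=\int_0^s\dd s_1\,D^{-4}\int_0^{s_1}\lambda^2D^4h\,\dd s_2 .
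\]
The Volterra operator ${\cal L}$ preserves positivity, and ${\cal L}^mh\to0$ for bounded $h$. By iteration, $h\le1+{\cal L}h$ implies $h\le f$, and $h\ge1+{\cal L}h$ implies $h\ge f$. Also $f\ge1$ and $f'\ge0$.

Write the Jacobi matrix, in a parallel orthonormal screen basis, as $DU$. Then $q=D^2U^TU$, $U(0)=\one$ and $U'=\hat\sigma U$, where $\hat\sigma$ is symmetric with eigenvalues $\pm\varsigma$. Hence $\|U^{\pm1}\|\le e^\Sigma$. For $Y=UF$ and $\Pi=D^4UF'$, the equation for $F$ reads
\begin{equation}
Y'=D^{-4}\Pi+\hat\sigma Y,\qquad\Pi'=\lambda^2D^4Y-\hat\sigma\Pi .
\label{system}
\end{equation}
Taking norms shows that $h=e^{-\Sigma}\|Y\|$ obeys $h\le1+{\cal L}h$. Therefore
\begin{equation}
\|Y\|\le e^\Sigma f .
\label{upper}
\end{equation}

For a lower bound consider
\[
M=\Pi Y^{-1}=(Y^{-1})^T(F^TPF')Y^{-1}.
\]
It is symmetric and non-negative by (\ref{pos}), and is $O(s^5)$ at the vertex. From (\ref{system}),
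\[
M'=\lambda^2D^4\one-\hat\sigma M-M\hat\sigma-D^{-4}M^2 .
\]
Its least eigenvalue $\mu\ge0$ is locally Lipschitz. Wherever $\mu$ is differentiable, $\mu'=v^TM'v$ for a corresponding unit eigenvector $v$. So, almost everywhere,
\begin{equation}
\mu'\ge\lambda^2D^4-2\varsigma\mu-D^{-4}\mu^2 .
\label{mu}
\end{equation}
Now put $h=\exp\left(2\Sigma+\int_0^sD^{-4}\mu\,\dd s\right)$. Then $h'\ge D^{-4}\mu h$, and (\ref{mu}) gives $(\mu h)'\ge\lambda^2D^4h$. Hence $h\ge1+{\cal L}h$, and so $h\ge f$.

For any constant unit vector $v$ we have $(Yv)'=(D^{-4}M+\hat\sigma)Yv$, so that $(\ln|Yv|)'\ge D^{-4}\mu-\varsigma$. Thus $|Yv|\ge e^{-3\Sigma}h\ge e^{-3\Sigma}f$. Since $F^{-1}=Y^{-1}U$,
\begin{equation}
\|Y^{-1}\|\le e^{3\Sigma}/f,\qquad\|F^{-1}\|\le e^{4\Sigma}/f .
\label{lower}
\end{equation}

Finally, $F^TPF=D^4Y^TY$ and $F^TP=D^4Y^TU$. Inserting (\ref{upper}) and (\ref{lower}) in (\ref{defs}) gives
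\begin{equation}
\|W\|\le e^{8\Sigma(S)}w,\qquad
w=\lambda^2D^4f\int_s^S\frac{\dd s_1}{D^4f^2}.
\label{w}
\end{equation}
The scalar version of (\ref{norm}) is $\int_0^Sw\,\dd s=1-1/f(S)\le1$. This proves the stated bound on $\int\|W\|\dd s$. Without shear, $F=f\one$ and $W=w\one$.

\head{The cube law}

It remains to bound $f$ from below. Put $y=D^3f$ and use $V$ as the variable, with a dot for $\dd/\dd V$. Then $\dot y=3D'f+Df'$, so $y=0$ and $\dot y=3$ at the vertex. By (\ref{f}),
\[
(\dot y)'=3D''f+4D'f'+Df''=(3D''+\lambda^2D)f .
\]
Raychaudhuri's equation (\ref{ray}) now gives
\begin{equation}
\ddot y=Qy,\qquad Q=D^{-4}(\tfrac14\lambda^2-3\varsigma^2).
\label{key}
\end{equation}
If $Q\ge0$, then $y$ is convex and $y\ge3V$.

In general write $Q=Q_+-Q_-$ with $Q_\pm\ge0$, so that $\epsilon=\int Q_-V\dd V$. Let $y_1$ solve $\ddot y_1=-Q_-y_1$ with the same initial values as $y$. As long as $y_1$ is positive it is concave. Then $y_1\le3V$, and hence $\dot y_1\ge3(1-\epsilon)$. For $\epsilon<1$ it therefore stays positive, and $y_1\ge3(1-\epsilon)V$.

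The Wronskian $y_1\dot y-y\dot y_1$ starts at zero and has derivative $Q_+yy_1\ge0$. So $y/y_1$ does not decrease from its initial value 1, and
\begin{equation}
f\ge3(1-\epsilon)V/D^3 .
\end{equation}
With (\ref{lower}) this is the first inequality in (\ref{cube}). For the second, $D'\le1$ gives $3V(S)\ge3V(s)\ge D^3(s)$ for every $s\le S$.

\sect{The dragging as the horizon is approached}

Assume (i) and (ii). We do not need $\epsilon<1$. Choose $s_1$ so that $Q\ge0$ on $[s_1,s_*)$ and some matter lies before $s_1$. On that interval $D^4f'\ge m$ by (\ref{f}), and $\dot y\ge-C$ by (\ref{key}), for positive constants $m$ and $C$. Therefore
\begin{equation}
\Big(\frac1y\Big)'=-\frac{\dot y}{D^4f^2}\le\frac{C}{D^4f^2}\le\frac Cm\,\frac{f'}{f^2}.
\label{end}
\end{equation}
The integral of $f'/f^2$ is at most 1, so $1/y$ is bounded. Hence $1/f=O(D^3)$, and $E=O(D^3)$ by (\ref{lower}). With (iii) the last term of (\ref{main}) tends to zero. This proves (\ref{closed}).

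The last inequality in (\ref{end}) also shows that $w$ and $W$ have limits as $S\to s_*$. By (\ref{w}) and dominated convergence, the limit of $W$ has integral $\one$. If $\Omega$ is bounded near $s_*$, the two terms in (\ref{closed}) converge separately.

Condition (iii) restricts only the growth of $\omega$ and does not depend on the choice of axes. It is sharp in the following sense. Any other solution of (\ref{basic}) that is regular at the vertex differs from $\omega$ by $Fv$ with $v\ne0$. Since $D^3|Fv|$ is bounded away from zero near $s_*$, that solution violates (iii).

\head{Bounded angular momentum}

Given (i) and (ii), condition (iii) holds if $j/D'\to0$. To see this, note that $D'<0$ near $s_*$ by concavity, and that
\[
|\omega'|\le6e^{2\Sigma}|j|D^{-4}=o(-D'D^{-4}).
\]
Integration gives $\omega=o(D^{-3})$. In particular, if $D'\to-\infty$ it is enough that $j$ be bounded.

\head{An isotropic singularity}

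Following \cite{GW,AT}, suppose that $g=Z^{2\nu}\hat g$ with $\nu>0$. Here $\hat g$ and $Z$ are smooth up to the spacelike hypersurface $Z=0$, on which $\dd Z\ne0$. Let the ray end on that hypersurface, with no conjugate point in $\hat g$ up to and including its end.

Light cones are conformally invariant, so $(\tau,Z,x^A)$ are smooth coordinates near the end point. From $k=\nabla\tau$ we have
\[
\dd Z/\dd s=-bZ^{-2\nu},\qquad q=Z^{2\nu}\hat q ,
\]
with $b$ and $\hat q$ smooth and positive. Thus $D$ is $Z^\nu$ times a smooth positive function, and two differentiations give
\[
-D''/D=\nu(\nu+1)b^2Z^{-4\nu-2}[1+O(Z)].
\]
The shear comes from $\hat q$ alone, so $\varsigma=O(Z^{-2\nu})$ and $\Sigma$ is finite. By (\ref{ray}), $\lambda^2>0$ near the end and $\varsigma^2/\lambda^2=O(Z^2)$. This proves (i) and (ii).

For (iii), fix a small $Z_1>0$ and write
\[
s(\tau,Z,x)=s(\tau,Z_1,x)+\int_Z^{Z_1}b^{-1}Z^{2\nu}\dd Z .
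\]
This shows that $\partial_As$ is bounded. The coordinate vectors at fixed $Z$ are $\partial_\tau+(\partial_\tau s)k$ and $\partial_A+(\partial_As)k$. Their scalar product is $g_{\tau A}+\partial_As$, and it is $O(Z^{2\nu})$ because $\hat g$ is smooth. Hence $g_{\tau A}$ is bounded and $\omega^A=-q^{AB}g_{\tau B}=O(D^{-2})$. So (iii) holds, and the remainder in (\ref{main}) is $O(D)$.

There are many such universes. For $p=(\Gamma-1)\rho$ with $1<\Gamma\le2$, Anguige and Tod \cite{AT} construct a solution near $Z=0$ for each choice of 3-metric on that hypersurface, with $\nu=2/(3\Gamma-2)$. Their fluids are irrotational but need have no symmetry. Our argument uses neither the fluid form of the matter nor the absence of vorticity.

\head{A complete focus}

Suppose instead that the whole Jacobi matrix vanishes at a regular point $s_*$ where $T_{ss}>0$. As at the vertex, $\varsigma=O(s_*-s)$ and $g_{\tau A}$ is bounded. So (i)--(iii) hold again.

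The Einstein static universe of unit radius is an example. There $D=\sin s$, $\lambda^2=4$ and $s_*=\pi$, and
\begin{equation}
f=\frac{3(1-s\cot s)}{\sin^2s},\qquad
K=\frac{1+(\pi-s)\cot s}{3\pi\sin^2s}.
\end{equation}
As $S\to\pi$ we have $E\simeq D^3/3\pi$, while the first bound in (\ref{cube}) is $2D^3/3\pi$. The power 3 is thus optimal, and the constant is within a factor 2 of the best possible.

This example also checks the term $\Delta$. Let the observer fall freely through the same universe with a small velocity $\vec v$, using non-rotating axes. To first order $D=(1+\vec v\cdot\vec n)\sin[s(1-\vec v\cdot\vec n)]$, so $N=2(s-\sin s\cos s)\,\vec v_\perp$. The proper motion is the parallax $\Omega=-\vec v_\perp\cot s$. Then
\[
\int_0^\pi W\Omega\,\dd s=-\frac\pi3\vec v_\perp,\qquad\Delta=\frac\pi3\vec v_\perp ,
\]
and the sum vanishes, as (\ref{closed}) requires.

\head{A Kasner-like singularity}

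Consider the Bianchi I dust solution \cite{HS}
\[
g=-\dd t^2+t^{4/3}(\dd x_1^2+\dd x_2^2)+(1+t)^2t^{-2/3}\dd x_3^2 ,
\]
with $\kappa\rho=4/[3t(1+t)]$. Let a comoving observer at $t=1$ look along $x_1$. Then $\dd s=-t^{2/3}\dd t$ and $1+z=t^{-2/3}$.

The Jacobi matrix is diagonal, with entries proportional to $a_i\int_0^sa_i^{-2}\dd s$, where $a_2$ and $a_3$ are the transverse scale factors. There is no conjugate point. As $t\to0$ the two entries behave as $t^{2/3}$ and $t^{-1/3}$. So $D^2\sim t^{1/3}$ and (i) holds, but $\Sigma$ diverges.

The matrices $P$ and $F$ are diagonal, with $P_{33}\sim t^{-1/3}$ and $\lambda^2\sim t^{-7/3}$. Hence $\int_0^s\lambda^2P_{33}\,\dd s=O(t^{-1})$. Since $F_{33}$ increases, (\ref{volterra}) gives
\[
(\ln F_{33})'\le P_{33}^{-1}\int_0^s\lambda^2P_{33}\,\dd s=O(t^{-2/3}).
\]
This is integrable in $s$, so $F_{33}$ has a finite limit. By (\ref{norm}), all the matter back to the singularity then has weight strictly less than one in this component. The dragging is only partial. The contrast with the isotropic case agrees with Tod's proposal \cite{Tod}, although the criterion used here is a different one.

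\sect{The average over the sky}

From (\ref{vertex}),
\begin{equation}
\vec\omega_0=\frac3{8\pi}\oint\vec n\times\omega(0)\,\dd^2n,\quad
\vec\alpha=\frac3{8\pi}\oint\omega(0)\,\dd^2n .
\label{sky}
\end{equation}
Suppose that no ray has a conjugate point for $s\le S$. Let $\vec\omega_\Delta$ be the part of $\vec\omega_0$ that comes from $\Delta$. For a fixed vector $\vec e$ put $\xi=K^T(\vec e\times\vec n)$. Using (\ref{PN}) and integrating by parts on each sphere of constant $s$, we find
\begin{align}
\vec e\cdot\vec\omega_\Delta=\frac3{8\pi}\int_0^S\!\dd s\oint
\big[&2\sigma^{AB}\nabla_A\xi_B
\nonumber\\
&-(\theta-\langle\theta\rangle)\nabla_A\xi^A\big]D^2\dd^2n .
\label{wave}
\end{align}
Here indices are moved with $q$, and $\langle\theta\rangle$ is the mean of $\theta$ on the sphere.

On a spherically symmetric cone $\xi$ is a Killing field, so {\it both} factors of each product vanish. Hence $\vec\omega_\Delta$ is of second order in the anisotropy of the cone. This is the order at which gravitational waves drag inertial frames \cite{BKLL,Barker}. Also, $\vec\omega_\Delta$ is an axial vector built from $q$ alone. It therefore vanishes exactly if $q$ has two distinct mirror planes, whatever the motion of the matter.

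\head{A cone with $\vec\omega_\Delta\ne0$}

On a shear-free cone put $X=D^2f$ and $\psi=D^2K$. By (\ref{ray}) and (\ref{f}), both satisfy $\psi''+\theta'\psi=0$, and $X'\psi-X\psi'=1$. Moreover $\Delta_A=\int\psi\,\partial_A\theta\,\dd s$. Near the vertex $X\simeq s^2$ and $\psi\simeq1/(3s)$, so there $(X\psi)'>0$ and $(\psi^2)'<0$.

Start from a dust FRW cone, marked by the subscript 0. Rescale $q$ so that
\[
\theta=\theta_0+\delta\,[\beta_1(s)\,n_1+\beta_2(s)\,n_2].
\]
The $\beta_i\ge0$ are smooth bumps at small positive $s$, with $\beta_1$ supported before $\beta_2$. The rescaling extends to a smooth change of (\ref{metric}) in a compact region away from the observer. Define $T_{\mu\nu}$ by Einstein's equations. For small $\delta$ the null energy condition survives, since it held strictly.

Write $\psi=\psi_0+\delta(\psi_1n_1+\psi_2n_2)+O(\delta^2)$. Then $\psi_i''+\theta_0'\psi_i=-\beta_i'\psi_0$, with $\psi_i$ regular at the vertex and zero at $S$. The Green's function is $X_0(s_<)\psi_0(s_>)$, and it gives
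\begin{align*}
\psi_1&=-\psi_0\int\beta_1(X_0\psi_0)'\dd s<0&&\text{on supp}\,\beta_2,\\
\psi_2&=-X_0\int\beta_2(\psi_0^2)'\dd s>0&&\text{on supp}\,\beta_1 .
\end{align*}
The third component of $\vec\omega_\Delta$ is
\begin{equation}
\tfrac12\delta^2\int(\psi_1\beta_2-\psi_2\beta_1)\,\dd s+O(\delta^3),
\end{equation}
which is negative for small $\delta\ne0$. Beyond first order, therefore, $\Delta$ cannot be dropped even from the sky average.

\head{FRW universes with curvature $0$ or $\pm1$}

Let $\eta$ be conformal time, $r=\chi$, $\sin\chi$ or $\sinh\chi$, and $a_0$ the scale factor at the observer. On the cone $D=ar$ and $\dd s=a^2\dd\chi/a_0$. To first order $N$ drops out of the first average in (\ref{sky}), and (\ref{basic}) becomes
\begin{equation}
\frac{\dd}{\dd\chi}\Big(a^2r^4\frac{\dd\vec\omega}{\dd\chi}\Big)
=2\kappa(\rho+p)a^4r^4(\vec\omega-\vec\Omega).
\label{frw}
\end{equation}
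The vectors $\vec\omega$ and $\vec\Omega$ are the averages of $\omega$ and $\Omega$ formed as in (\ref{sky}), and $a$, $\rho$, $p$ are taken at $\eta_0-\chi$. For $r=\chi$ this is the equation of \cite{S14}.

Denote the fixed-time variables of BLK by bars. Rays that reach the observer have $\dd\bar\varphi=a\bar\omega\,\dd\eta$, and the observed azimuth $\varphi$ is constant along them. Hence $\dd\bar\varphi-a\bar\omega\,\dd\eta=\dd\varphi-\omega\,\dd\tau$, with $\dd\tau=a_0\,\dd(\eta+\chi)$. Evaluating this form on the fluid velocity, and taking its exterior derivative, we get
\begin{equation}
\Omega-\omega=\frac a{a_0}(\bar\Omega-\bar\omega),\qquad
\partial_\chi\omega\big|_\tau=\frac a{a_0}\,\partial_\chi\bar\omega\big|_\eta .
\label{dict}
\end{equation}
The relation $\partial_\chi\bar\omega=-6J/(a^3r^4)$ of BLK becomes $D^4\omega'=-6J$. This identifies the quantity $j$ of Section 3.

For a perfect fluid $J$ is conserved \cite{BLK}, so it is bounded on the cone. At a big bang with $a\propto\eta^\nu$ we have $D'\to-\infty$. If a closed cone reaches the antipode first, then $J\to0$ there, because the total angular momentum vanishes \cite{LKB}. In both cases $J/D'\to0$, and the argument of Section 5 applied to (\ref{frw}) gives
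\begin{equation}
\vec\omega_0=\int_0^{s_*}\!w\,\vec\Omega\,\dd s,\qquad w\ge0,\qquad\int_0^{s_*}\!w\,\dd s=1 .
\label{linear}
\end{equation}
This holds for each sign of the curvature and for any cosmological constant.

There is no conflict with the long-range dragging found by BLK. A shell given angular momentum outside the particle horizon adds one function of time to both $\bar\omega$ and $\bar\Omega$ throughout its interior. By (\ref{dict}) it changes neither $\Omega-\omega$ nor $\omega'$. It turns the gyroscopes and the whole visible sky together, and (\ref{linear}) continues to hold.

\end{document}
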